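\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\ed}{\varepsilon_d}
\newcommand{\et}{\tilde\varepsilon}
\newcommand{\emarg}{\varepsilon_d^{\rm marg}}
\begin{document}
\title{Critical behavior of magnetic systems with extended impurities
in the three-loop approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study $m$-component magnets in $d=4-\ep$ dimensions with parallel quenched
defects of dimension $\ed$. Their critical exponents have been known since 1984
to second order in $\ep$ and $\ed$. We calculate the static exponents to third
order for every $m>1$, and add two orders to the square-root expansion for the
Ising case. The calculation uses a renormalization scheme in which the two-loop
functions are found in closed form in $\ed$, and only the anisotropy function
requires new three-loop integrals. We also derive an exact relation between the
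two correlation length exponents at the point where disorder becomes relevant.
In three dimensions it shows that the resummed two-loop estimates give the wrong
sign for $d-\ed-2/\nu_\perp$.
\end{abstract}
\maketitle

\section{Introduction}

Whether frozen impurities change the universality class of a magnet depends on
their geometry. Point defects are relevant if the correlation length exponent of
the pure system obeys $\nu_p<2/d$ \cite{Harris}. Dorogovtsev \cite{Dorogovtsev}
introduced a model of parallel defects that extend along $\ed$ directions and are
random in the other $D=d-\ed$. Such defects are relevant if \cite{BC}
\begin{equation}\label{harris}
\ed>\emarg=d-2/\nu_p .
\end{equation}
The new critical point is anisotropic, with two correlation length exponents
$\nu_\perp$ and $\nu_\parallel=\theta\nu_\perp$. For $\ed=1$ the model describes
linear defects. It also describes quantum critical points with a random mass,
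where $\theta$ is the dynamical exponent.

The renormalization group (RG) functions were obtained in two loops by Boyanovsky
and Cardy \cite{BC} and by Lawrie and Prudnikov \cite{LP}. Blavats'ka, von Ferber
and Holovatch \cite{BFH} resummed them at fixed $d$ and $\ed$ and tabulated the
exponents. Later studies of dynamics \cite{BDFH} and, very recently, of cubic
anisotropy \cite{SD} remain at two loops. Other information comes from the
leading order in $1/m$ at $d=3$, $\ed=1$ \cite{Goldman}, from a weak-disorder
formula for $\theta$ at $\ed=1$ \cite{NA}, and from simulations \cite{MC}. We
know of no calculation beyond two loops. One obstacle is that the minimally
subtracted functions depend on the ratio $\ed/(\ep+\ed)$, so that they cannot be
read off from the long series for point defects.

In this paper we remove that obstacle and obtain the next order. The main results
are the RG functions (\ref{bu})--(\ref{za}), the exponents
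(\ref{theta})--(\ref{eta}) and (\ref{ising}), and the exact ratio (\ref{ratio}).

Section II defines the model and its diagrams. The RG functions are derived in
Section III. Section IV gives the exponents, two independent checks, and the
consequences for $d=3$. We conclude in Section V.

\section{The model}

The $m$-component field $\vec\phi$ has the Hamiltonian
\begin{equation}\label{ham}
{\cal H}=\int d^dx\Big[\tfrac12\big(\tau_0+V(x_\perp)\big)\vec\phi^{\,2}
+\tfrac12(\nabla_\perp\vec\phi)^2+\tfrac{a_0}2(\nabla_\parallel\vec\phi)^2
+\tfrac{u_0}8(\vec\phi^{\,2})^2\Big].
\end{equation}
The potential $V$ is Gaussian, with zero mean and covariance
$-v_0\delta^D(x_\perp-x'_\perp)$, $v_0<0$. We abbreviate
\[
\et=\ep+\ed=4-D,\qquad M=m+2,\qquad \zeta_3=\zeta(3).
\]
It suffices to find $\nu_\perp$, $\theta$ and $\eta_\perp$, because \cite{BC,LP}
$\gamma=(2-\eta_\perp)\nu_\perp=(2-\eta_\parallel)\nu_\parallel$ and
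$\alpha=2-D\nu_\perp-\ed\nu_\parallel$.

After the average over $V$, a diagram $G$ consists of propagators, $u$-vertices
and impurity lines. An impurity line carries a factor $-v_0$ and no parallel
momentum. Perpendicular momenta therefore flow in the $\phi^4$ graph $\hat G$
obtained by contracting the impurity lines. Parallel momenta flow in the graph
$G'$ obtained by deleting them. The replica limit removes every diagram in which
a component of $G'$ has no external legs.

We use five one-particle irreducible functions at zero momentum, each normalized
to one at tree level. The derivatives of the two-point vertex with respect to
$q_\perp^2$, $a_0q_\parallel^2$ and $\tau_0$ are $\Gamma_\perp$,
$\Gamma_\parallel$ and $\Gamma_\tau$. The four-point diagrams with connected $G'$
sum to $u_0\Gamma_u$. Those with two components sum to
$v_0\Gamma_\tau^2\Gamma_x$. Thus $\Gamma_x-1$ arises from the exchange of at
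least two impurity lines between the components.

With a mass scale $\mu$, the dimensionless bare couplings are
\begin{equation}\label{xy}
x=\frac{u_0a_0^{-\ed/2}\mu^{-\ep}}{(4\pi)^{d/2}\Gamma(1-\ep/2)},\qquad
y=\frac{v_0\mu^{-\et}}{(4\pi)^{D/2}\Gamma(1-\et/2)} .
\end{equation}
In units $\tau_0=a_0=\mu=1$, a diagram of order $x^jy^k$ is its combinatorial
weight times
\begin{equation}\label{schw}
\Gamma(1-\tfrac\ep2)^j\,\Gamma(1-\tfrac\et2)^k\int\prod_id\alpha_i\;
U^{-D/2}\,U'^{-\ed/2}
\exp\Big(-\sum_i\alpha_i-q_\perp^2R-q_\parallel^2R'\Big).
\end{equation}
Here $U$ and $U'$ are the first Symanzik polynomials of $\hat G$ and $G'$. For a
two-point diagram, $R$ and $R'$ are the resistances between the legs of $\hat G$
and $G'$ when line $i$ has resistance $\alpha_i$.

\section{Renormalization group functions}

\subsection{Choice of the scheme}

The model is multiplicatively renormalizable \cite{BC,LP}. Each of the five
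functions can be written as $\Gamma_F=Z_F\times$(finite), and
\[
u=xZ_uZ_\perp^{-2}(Z_\parallel/Z_\perp)^{-\ed/2},\qquad
v=yZ_xZ_\tau^2Z_\perp^{-2}.
\]
Let $\gamma_F=\mu\partial_\mu\ln Z_F=\sum\gamma_F^{jk}u^jv^k$, the derivative
being taken at fixed bare parameters. Put $\gamma_\phi=-\gamma_\perp$,
$\gamma_\nu=\gamma_\tau+\gamma_\phi$ and $\zeta_a=\gamma_\parallel+\gamma_\phi$.
Then
\begin{equation}\label{betas}
\beta_u/u=-\ep+\gamma_u+2\gamma_\phi-\tfrac12\ed\zeta_a,\qquad
\beta_v/v=-\et+\gamma_x+2\gamma_\nu .
\end{equation}
At a fixed point (FP) one has $1/\nu_\perp=2-\gamma_\nu$. At the random FP, where
$v^*\ne0$, the exponents are therefore
\begin{equation}\label{expo}
2/\nu_\perp=D+\gamma_x,\qquad \theta=1-\zeta_a/2,\qquad \eta_\perp=\gamma_\phi .
\end{equation}

Start with subtractions at zero momentum and mass $\mu$. The subtracted integrals
(\ref{schw}) converge near $\ep=\ed=0$, since $U'^{-\ed/2}$ shifts the power
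counting of each subgraph only by $O(\ed)$. Every $\gamma_F^{jk}$ is thus analytic
there. It has a unique decomposition
\[
\gamma_F^{jk}(\ep,\ed)=f(\ed)+(j\ep+k\et)\,h(\ep,\ed)
\]
with $f$ and $h$ analytic. Multiplying $Z_F$ by $\exp(hu^jv^k)$ removes the second
term and otherwise changes only higher orders in the couplings. By induction on
$j+k$ we reach a scheme in which \emph{every coefficient is an analytic function
of $\ed$ alone}. These finite renormalizations do not change the exponents. The
procedure is a variant of the reduction of a flow to its resonant terms
\cite{Wegner}. The regularity of momentum subtraction in two expansion parameters
has been used before in turbulence \cite{AHKV}.

Let $c_F^{jk}$ be the coefficients of $\gamma_F$ re-expanded in $x$ and $y$.
Integration over $\mu$ gives
\begin{equation}\label{lnZ}
\ln Z_F=-\sum_{j,k}\frac{c_F^{jk}\,x^jy^k}{j\ep+k\et}.
\end{equation}
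At $\ed=0$ this consists of pure poles in $\ep$, so the scheme reduces to minimal
subtraction. The coefficients $\gamma_F^{j0}$ and $\gamma_F^{0k}$ keep their
$\ed=0$ values. Indeed, for $k=0$ the diagrams are those of the pure model, and
for $j=0$ one has $U'=1$, which gives point defects in $D$ dimensions. In
particular, at one loop
\begin{equation}\label{one}
\gamma_u=(m+8)u+12v,\quad \gamma_\tau=Mu+2v,\quad \gamma_x=4v,\quad
\gamma_\parallel=2v,\quad \gamma_\perp=0 .
\end{equation}

For $m\neq1$ the FP couplings are of first order in $\ep,\ed$. The third order
then requires only two further ingredients: the coefficients $\gamma_F^{11}$ to
first order in $\ed$, and the three-loop coefficients at $\ed=0$.

\subsection{Two loops at arbitrary $\ed$}

Put $s=\ed/4$ and consider the line $\ep+\et=0$, where $\ep=-2s$ and $\et=2s$.
Near this line a diagram of order $xy$ behaves as $2P/(\ep+\et)$, with
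\[
P=\Gamma(1+s)\Gamma(1-s)\int\prod_id\alpha_i\;\delta(1-U')\,U^{s-2},
\]
continued analytically in $s$. Diagrams that factorize into one-loop integrals
have no pole on this line. Note that a graph which factorizes in $\hat G$ need not
do so in $G'$.

Five integrals occur. They are listed in Table \ref{tab}, where
\[
\kappa=\frac{\Gamma(1+s)^3\Gamma(1-s)}{\Gamma(1+2s)}=1+O(s^3),\qquad
Q=\frac{\kappa}{(1-s)(1+2s)}=1-s+3s^2+O(s^3).
\]
Each is a product of Euler beta functions. For example, with $z=\alpha_3$ and
$L=\alpha_1+\alpha_2$, the integral in $P_3$ is
$\int_0^1dz\int_0^\infty dL\,L\,[L+z(1-z)]^{s-2}=B(2,-s)B(1+s,1+s)$. The sunset
diagram gives $P_5$ when weighted by $R$, and $P_3$ when weighted by
$R'=\alpha_3$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
&$U$&$U'$&value\\ \hline
$P_1$&$(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)$&
$\alpha_1+\alpha_2+\alpha_3+\alpha_4$&$2\kappa/s$\\
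$P_2$&$(\alpha_1+\alpha_2+\alpha_3)\alpha_4$&
$\alpha_1+\alpha_2+\alpha_3+\alpha_4$&$-\kappa/(1-s)$\\
$P_3$&$(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)+\alpha_3\alpha_4$&
$\alpha_3+\alpha_4$&$-Q/s$\\
$P_4$&$(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)+\alpha_3\alpha_4$&
$\alpha_1+\alpha_2+\alpha_3$&$\kappa/[s(1-s)]$\\
$P_5$&$\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$&
$\alpha_1+\alpha_2$&$Q/(2-s)$\\ \hline
\end{tabular}
\caption{Two-loop residues. The integrand of $P_5$ includes the factor
$R=\alpha_1\alpha_2\alpha_3/U$.}\label{tab}
\end{table}

To count the diagrams, we attach impurity lines to a one-loop graph $G'$.

For $\Gamma_u$ the bubble has weight $(m+8)/2$. The impurity line can join the two
internal lines (one way, $P_1$), an internal line to itself (two ways, $P_2$),
legs at different vertices (four ways, $P_3$), or a leg to an internal line (eight
ways, $P_4$). In addition, a tadpole of weight $M/2$ on one leg can be joined to
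another leg (twelve ways, $P_3$). For $\Gamma_\tau$ the bubble has weight $M/2$,
and these five numbers become $1,2,0,4,2$.

For $\Gamma_\perp$ and $\Gamma_\parallel$ the tadpole is joined to either leg. For
$\Gamma_x$ the direct and crossed exchanges give a factor 2, and either component
may carry the tadpole. Its loop holds both ends (one way, $P_4$) or one end (two
ways, $P_3$). The weighted sums are therefore
\begin{align*}
W_u&=\tfrac12(m+8)(P_1+2P_2+4P_3+8P_4)+6MP_3,& W_\perp&=MP_5,\qquad W_\parallel=MP_3,\\
W_\tau&=\tfrac12M(P_1+2P_2+2P_3+4P_4),& W_x&=2M(P_4+2P_3).
\end{align*}

At order $xy$, the finite factor in $\Gamma_F$ has poles only at $\ep=0$ and
$\et=0$. Comparison with (\ref{lnZ}) gives $c_F^{11}=-2W_F$ on our line. On the
other hand, (\ref{betas}) and (\ref{one}) imply
\[
u=x\big[1-(m+8)x/\ep-(12-4s)y/\et+\dots\big],\qquad
v=y\big[1-2Mx/\ep-8y/\et+\dots\big].
\]
Hence
\[
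\gamma_F^{11}=-2W_F+\big[(6-2s)\gamma_F^{10}-M\gamma_F^{01}\big]/s .
\]
The mixed two-loop coefficients follow exactly in $\ed$:
\begin{align}
\gamma_\phi^{11}&=2MQ/(2-s)&&=M(1-s/2)+O(s^2),\nonumber\\
\gamma_\parallel^{11}&=2M(Q-1)/s&&=M(-2+6s)+O(s^2),\nonumber\\
\gamma_\tau^{11}&=4M[1-(1+2s-2s^2)Q]/s-2M&&=M(-6+4s)+O(s^2),\label{two}\\
\gamma_x^{11}&=4M[(1-2s)Q-1]/s&&=M(-12+20s)+O(s^2),\nonumber\\
\gamma_u^{11}&=2(m+8)[3-s-(3+8s-4s^2)Q]/s+6\gamma_\parallel^{11}
&&=-24(m+5)+(42m+120)s+O(s^2).\nonumber
\end{align}
All poles at $s=0$ cancel, and at $s=0$ the point-defect coefficients are
recovered.

\subsection{Three loops}

At $\ed=0$ all functions except $\gamma_\parallel$ are those of a local scalar
theory. For a potential $\cal V$ with quartic tensor
$\lambda_{ijkl}={\cal V}_{ijkl}$ (subscripts denote derivatives), minimal
subtraction gives the vertex part of the flow as \cite{JO}
\begin{align}
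&\tfrac12{\cal V}_{ij}{\cal V}_{ij}-\tfrac12{\cal V}_{ij}{\cal V}_{ikl}{\cal V}_{jkl}
+\tfrac14{\cal V}_{ij}{\cal V}_{kl}\lambda_{ikpq}\lambda_{jlpq}
-\tfrac3{16}{\cal V}_{ij}{\cal V}_{jk}\lambda_{ilpq}\lambda_{klpq}
-\tfrac14{\cal V}_{ij}{\cal V}_{ikl}{\cal V}_{jpq}\lambda_{klpq}\nonumber\\
&\quad+2{\cal V}_{ij}{\cal V}_{ikl}{\cal V}_{lpq}\lambda_{jkpq}
-\tfrac18{\cal V}_{ikl}{\cal V}_{jkl}{\cal V}_{ipq}{\cal V}_{jpq}
+\tfrac12\zeta_3{\cal V}_{ijk}{\cal V}_{ilp}{\cal V}_{jlq}{\cal V}_{kpq},\label{JO}
\end{align}
together with $\gamma_\phi\delta_{ij}=\frac16\lambda_{iklp}\lambda_{jklp}
-\frac18\lambda_{iklp}\lambda_{jkqr}\lambda_{lpqr}$. In our case
${\cal V}=\frac u8\sum_\alpha(\vec\phi_\alpha^{\,2})^2
+\frac v8(\sum_\alpha\vec\phi_\alpha^{\,2})^2$, and the number of replicas
$\alpha$ tends to zero.

The function $\gamma_\parallel$ has to be calculated. Its diagrams are two-point
integrals weighted by $R'$. Since $\zeta_a(u,0)=0$ by isotropy, we need only those
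with an impurity line. Then $G'$ has at most two $u$-vertices. So $R'$ is a sum of
single resistances in series, plus at most one block of three parallel branches.

\emph{Series terms.} A factor $\alpha_i$ is a mass insertion on a line that
separates the two legs in $G'$. These are exactly the diagrams of the operator
$E_{ij}\phi_i\phi_j$ with $i,j$ in different replicas. To evaluate them we use
\[
\lambda_{ijpq}\lambda_{pqkl}=2v(Mu+2v)\,\delta_{ij}\delta_{kl}
+2v^2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
If all four indices lie in one replica, the two coefficients are increased by
$(m+4)u^2+4uv$ and $2u^2+4uv$ respectively. The three-loop contractions are
\begin{align*}
\lambda_{abkl}\lambda_{ikpq}\lambda_{jlpq}E_{ij}&=(4Muv^2+12v^3)E_{ab},\\
\lambda_{abjk}\lambda_{ilpq}\lambda_{klpq}E_{ij}&=(6Mu^2v+12Muv^2+12v^3)E_{ab},\\
\lambda_{aikl}\lambda_{bjpq}\lambda_{klpq}E_{ij}&=(3M^2u^2v+12Muv^2+16v^3)E_{ab},\\
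\lambda_{aikl}\lambda_{blpq}\lambda_{jkpq}E_{ij}&=(3Mu^2v+10Muv^2+16v^3)E_{ab}.
\end{align*}
By (\ref{JO}) they enter with coefficients $\frac12,-\frac38,-\frac12,4$. Their
contribution to $\gamma_\parallel$ is
\begin{equation}\label{series}
\big(\tfrac{39}4M-\tfrac32M^2\big)u^2v+\tfrac{63}2Muv^2+\tfrac{115}2v^3 .
\end{equation}

\emph{Parallel block.} Here $G'$ is the sunset, of weight $Mu^2/2$. The impurity
line joins (a) the two legs, (b) a sunset line to itself, (c) a leg to a sunset
line, or (d) two different sunset lines. The multiplicities are $1,3,6,3$. We need
the pole part $J$ of each integral after subtraction of its subdivergences.

Write $e=\ep/2$ and $\alpha\|\alpha'=\alpha\alpha'/(\alpha+\alpha')$. Two parallel
lines are combined by
\[
\int d\alpha\,d\alpha'\,(\alpha+\alpha')^{e-2}f(\alpha\|\alpha')
=g\int dr\,r^{e-1}f(r),\qquad g=B(1-e,1-e).
\]
Since $J$ does not depend on the infrared regulator, we replace the mass by a
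cutoff $\sigma<1$ on a convenient combination $\sigma$ of the parameters. The
overall scale integral then gives $1/(3e)$ at three loops. With
$\sigma=\alpha_0+r$, the two-loop sunset weighted by $\alpha_0\|r$ equals
$gc/(2e)$, where $c=B(1+e,2)$.

(a) Let $L$ be the sum of the two outer parameters and $\varrho$ the resistance of
the block, and take $\sigma=L+\varrho$. The only subdivergence is the sunset, with
pole $1/(4e)$. Thus
\[
J_a=\frac{g\,B(1-e,2-2e)\,B(2e,2)}{3e}-\frac1{4e^2}\simeq-\frac1{6e^2}+\frac5{24e},
\]
where $\simeq$ denotes equality of pole parts.

(b) Let $\alpha$ be the segment spanned by the impurity line, $L$ the rest of that
line, and $r$ the other two lines combined. With $\sigma=L+r$ the weight is
$r-r^2/(\sigma+\alpha)$. Its integral against $\alpha^{e-2}$ is
$\pi r^2\sigma^{e-2}/\sin\pi e$. Subtracting the pole of this integral gives
\[
J_b=gB(2+e,2)\Big[\frac{\pi}{3e\sin\pi e}-\frac1{2e^2}\Big]
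\simeq-\frac1{36e^2}-\frac7{216e}.
\]

(c) The impurity line divides a sunset line into $\alpha_0$ and $\alpha_2$. In
$\hat G$ the part $\alpha_2$ is parallel to the leg segment $\alpha_1$. With
$\sigma=\alpha_0+r$ the weight is
\[
r\|(\alpha_0+\alpha_2)=r\|\alpha_0+\frac{r^2\alpha_2}{\sigma(\sigma+\alpha_2)} .
\]
The first term has one subdivergence, at $\alpha_1,\alpha_2\to0$. The second has
none, and at $e=0$, $\sigma=1$ it gives
\[
\int_0^1r\,dr\int_0^\infty\frac{\alpha_2\,d\alpha_2}{1+\alpha_2}
\int_0^\infty\frac{d\alpha_1}{[\alpha_1(1+\alpha_2)+\alpha_2]^2}=\frac12 .
\]
Therefore
\[
J_c=gc\Big[\frac{gB(e,2-2e)}{3e}-\frac1{2e^2}\Big]+\frac1{6e}
\simeq-\frac1{12e^2}+\frac7{24e}.
\]

(d) The sunset lines are $\alpha_0$, $\alpha_1+\alpha_3$ and $\alpha_2+\alpha_4$.
Put $\rho=\alpha_1\|\alpha_2+\alpha_3\|\alpha_4$ and
$\rho'=(\alpha_1+\alpha_3)\|(\alpha_2+\alpha_4)$. Then
$U=(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)(\alpha_0+\rho)$, and the weight is
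$\alpha_0\|\rho'$. The simpler weight $\alpha_0\|\rho$ has the same two
subdivergences and is integrated directly with $\sigma=\alpha_0+\rho$.

The difference of the two weights can be evaluated at $e=0$. Its integral over
$\alpha_0$ is
\[
\int_0^\infty d\alpha_0\,\frac{\alpha_0\|\rho'-\alpha_0\|\rho}{(\alpha_0+\rho)^2}
=\sum_{n\ge1}\frac{h^n}{n+2},\qquad h=1-\rho/\rho' .
\]
Fix the scale by $\alpha_1+\alpha_2=l$, $\alpha_3+\alpha_4=1-l$. Set
$z=\alpha_1/l$, $z'=\alpha_3/(1-l)$ and $\bar z=lz+(1-l)z'$. The remaining measure
is $dl\,dz\,dz'/[l(1-l)]$. In the half $z>z'$ substitute $z=\bar z+(1-\bar z)p$
and $z'=\bar z(1-q)$. Then $h=pq$, and the measure becomes
$[(1-\bar z)/q+\bar z/p]\,d\bar z\,dp\,dq$ on the unit cube. The two halves
together give $2\sum_{n\ge1}[n(n+1)(n+2)]^{-1}=\frac12$. Hence
\[
J_d=\frac{g^2B(e,e)B(1+2e,2)}{3e}-\frac{gc}{e^2}+\frac1{6e}
\simeq-\frac1{6e^2}+\frac1{4e}.
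\]

A three-loop diagram contributes to $\gamma_\parallel$ its weight times six times
the coefficient of $1/e$. The parallel block therefore adds to (\ref{series})
\begin{equation}\label{par}
3M\big(\tfrac5{24}-\tfrac7{72}+\tfrac74+\tfrac34\big)u^2v=\tfrac{47}6Mu^2v .
\end{equation}

Collecting (\ref{betas}) and (\ref{one})--(\ref{par}), we obtain the RG functions
through third order in $u$, $v$ and $\ed$:
\begin{align}
\beta_u/u={}&-\ep+(m+8)u+(12-\ed)v-3(3m+14)u^2
-\big[22m+116-\tfrac{43m+122}4\ed\big]uv-\big(82-\tfrac52\ed\big)v^2\nonumber\\
&+\big[\tfrac{33m^2+922m+2960}8+12(5m+22)\zeta_3\big]u^3
+\big[\tfrac{18m^2+781m+2738}2+48(5m+22)\zeta_3\big]u^2v\nonumber\\
&+\big[\tfrac{1591m+7184}4+288(m+5)\zeta_3\big]uv^2+(821+672\zeta_3)v^3,\label{bu}\\
\gamma_x={}&4v-M(12-5\ed)uv-32v^2+M\big(7m+\tfrac{91}2+72\zeta_3\big)u^2v\nonumber\\
&+M(163+192\zeta_3)uv^2+(259+264\zeta_3)v^3,\\
\gamma_\nu={}&Mu+2v-\tfrac52Mu^2-M\big(5-\tfrac78\ed\big)uv-5v^2\nonumber\\
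&+\tfrac34M(5m+37)u^3+\tfrac38M(29m+222)u^2v+\tfrac{333}4Muv^2+\tfrac{111}2v^3,\\
\gamma_\phi={}&\tfrac12Mu^2+M\big(1-\tfrac18\ed\big)uv+v^2
-\tfrac18M(m+8)(u^3+3u^2v)-3Muv^2-2v^3,\\
\zeta_a={}&2v-M\big(1-\tfrac{11}8\ed\big)uv-5v^2
+\tfrac1{24}M(278-45m)u^2v+\tfrac{57}2Muv^2+\tfrac{111}2v^3 .\label{za}
\end{align}
The function $\beta_v$ follows from (\ref{betas}). For $\ed=0$ and $m=2$, both
$\beta$-functions agree after rescaling with the replica limit of
Ref.~\onlinecite{MV}.

\section{The results}

\subsection{Systems with $m>1$}

We solve $\beta_u/u=\beta_v/v=0$ by iteration, writing $u^*=u_1+u_2+\dots$ and
$v^*=v_1+v_2+\dots$. The first order is \cite{Dorogovtsev,BC}
\[
u_1=\frac{\ep+3\ed}{4(m-1)},\qquad v_1=-\frac{(4-m)\ep+(m+8)\ed}{16(m-1)} .
\]
This FP is physical and stable when $v_1<0$. Using $\ed=(m-4)u_1-4v_1$, we find
\begin{align*}
u_2={}&\frac{-3(m+18)u_1^2+4(5m-23)u_1v_1-30v_1^2}{4(m-1)},\qquad
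v_2=\frac{M(13m+44)u_1^2+24M^2u_1v_1+6(19m-4)v_1^2}{16(m-1)},\\
v_3={}&\frac1{64(m-1)^2}\big[M(75m^3+41m^2-1024m-2512)u_1^3
+M(128m^3+953m^2-676m-6264)u_1^2v_1\\
&\qquad+4M(223m^2+49m-1208)u_1v_1^2+2(529m^2-728m-1016)v_1^3\big]-Y,
\end{align*}
where
\[
Y=\frac{3\zeta_3}{2(m-1)}\big[M(5m+22)u_1^3+M(17m+64)u_1^2v_1
+8M(2m+7)u_1v_1^2+3(15m+8)v_1^3\big].
\]
The term $u_3$ does not enter (\ref{expo}) at this order. Up to terms of fourth
order in $\ep$ and $\ed$, the exponents are
\begin{align}
\theta={}&1-v_1-\frac{M(13m+44)u_1^2+8M(2m+7)u_1v_1+2(37m+8)v_1^2}{16(m-1)}+Y\nonumber\\
&-\frac1{64(m-1)^2}\big[M(49m^3-73m^2-1060m-2336)u_1^3
+\tfrac13M(192m^3+2399m^2-3880m-16288)u_1^2v_1\nonumber\\
&\qquad+8M(95m^2-73m-490)u_1v_1^2+2(397m^2-1004m-608)v_1^3\big],\label{theta}\\
\frac2{\nu_\perp}={}&D+4v_1
+\frac{M(13m+44)u_1^2+24M(4-m)u_1v_1+2(52-7m)v_1^2}{4(m-1)}\nonumber\\
&-\frac1{16(m-1)^2}\big[M(81m^3+643m^2+1240m+1456)u_1^3
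-M(32m^3-575m^2-836m-4480)u_1^2v_1\nonumber\\
&\qquad+36M(19m^2-31m+116)u_1v_1^2+6(109m^2-88m+384)v_1^3\big]\nonumber\\
&-\frac{6\zeta_3}{m-1}\big[M(5m+22)u_1^3+M(5m+76)u_1^2v_1
+8M(11-2m)u_1v_1^2+(m+68)v_1^3\big],\\
\eta_\perp={}&\tfrac12Mu_1^2+Mu_1v_1+v_1^2
+\frac1{16(m-1)}\big[M(11m^2+44m-112)u_1^3+2M(8m^2+79m-180)u_1^2v_1\nonumber\\
&\qquad+2M(101m-188)u_1v_1^2+4(19m-64)v_1^3\big].\label{eta}
\end{align}
The second-order terms coincide with those that follow from the two-loop functions
of Ref.~\onlinecite{LP}, as given in Refs.~\onlinecite{BDFH,SD}. The third-order
terms are new, apart from the $\ed=0$ limits of $\nu_\perp$ and $\eta_\perp$.

\subsection{Ising systems}

For $m=1$ the one-loop equations are degenerate. The FP is then a series in
\[
t=\sqrt{(\ep+3\ed)/318},\qquad \ed=O(t^2),
\]
and two loops determine only its leading term \cite{LP,SD}. Our functions give
\[
u^*=4t+\frac{9\ed-(1368+1512\zeta_3)t^2}{53}+u_3,\qquad
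v^*=-3t+\frac{(1980+1134\zeta_3)t^2-20\ed}{53}+v_3 .
\]
The corrections of order $t^3$ follow from $\beta_v/v=0$ and
$3\beta_v/v-2\beta_u/u=0$:
\begin{align*}
6u_3+8v_3&=-1473.62\,t^3-17.7736\,t\ed,\\
222u_3+84v_3&=K\,t^3-2901.86\,t\ed-\tfrac{69}{53}\ed^2/t .
\end{align*}
Four-loop terms enter only through the number $K$, which does not depend on $\ed$.
We fix it from the point-defect series \cite{SAS}, in which the coefficient of
$\ep^{3/2}$ in $\nu$ is $0.047753505$. This gives
$v_3=-1502.61\,t^3+10.586\,t\ed+0.006141\,\ed^2/t$, and
\begin{align}
1/\nu_\perp&=2-6t+\frac{(2268\zeta_3-651)t^2+13\ed}{53}
-1264.1\,t^3+21.285\,t\ed+0.01228\,\frac{\ed^2}t+O(t^4),\nonumber\\
\theta&=1+3t+\frac{40\ed-(3483+2268\zeta_3)t^2}{106}
+1114.6\,t^3-7.954\,t\ed-0.00614\,\frac{\ed^2}t+O(t^4),\label{ising}\\
\eta_\perp&=-3t^2+\frac{(7776+2268\zeta_3)t^3-93\,t\ed}{53}
-4536.9\,t^4+38.74\,t^2\ed+0.00570\,\ed^2+O(t^5).\nonumber
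\end{align}
The $t^4$ term of $\eta_\perp$ is also taken from Ref.~\onlinecite{SAS}, where it
appears as $-0.044864982\,\ep^2$. At $\ed=0$ we reproduce the terms
$-0.016632\,\ep$ in $\nu$ and $0.03494\,\ep^{3/2}$ in $\eta$, which were not used
as input.

\subsection{The marginal line in general dimensions}

As $\ed\to\emarg$ the random FP merges with the pure one. Conformal perturbation
theory then applies without an expansion in $\ep$. Let $O$ be the energy operator
of the pure model, with unit two-point function and dimension $\Delta=d-1/\nu_p$.
Let $C$ be its three-point coefficient, and $c_T$ the central charge in units of
one free scalar. The disorder is a term $\int VO$ of variance $w$, marginal at
$2\Delta=d+\ed$. We write $S_d=2\pi^{d/2}/\Gamma(d/2)$.

The stress tensor in the product $O\times O$ renormalizes the anisotropy. For
$\ed=1$, Narovlansky and Aharony \cite{NA} found in this way
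$\theta-1=w\Delta S_d/c_T$. For general $\ed$ their integral $\int dz/|z|$ along
the defect becomes $\int d^{\ed}z\,z_1^2|z|^{-2-\ed}$. This gives
\begin{equation}\label{thw}
\theta-1=\frac{\pi^{\ed/2}}{2\Gamma(1+\ed/2)}\,\frac{\Delta S_d}{c_T}\,w+O(w^2).
\end{equation}

The term $C|x|^{-\Delta}O$ of the same product determines $\gamma_x$. Two
insertions of $V$ at transverse distance $r$, integrated along the defect,
generate the potential
\[
-\tfrac12CA\int d^Dr\;r^{-D/2}\,V(x_\perp)V(x_\perp+r),\qquad
A=\frac{\pi^{\ed/2}\Gamma(D/4)}{\Gamma(\Delta/2)} .
\]
Its variance is $\frac12w^2C^2A^2S_D\int dr/r$. This is the exchange of two
impurity lines, so $\gamma_x=-\frac12wC^2A^2S_D+O(w^2)$. Eliminating $w$ with
(\ref{expo}) and (\ref{thw}), we obtain
\begin{equation}\label{ratio}
{\cal R}\equiv\lim_{\ed\to\emarg}\frac{D-2/\nu_\perp}{\theta-1}
=\frac{C^2c_T}{\Delta}\,
\frac{\Gamma(d/2)\,\Gamma(1+\ed/2)\,\Gamma(D/4)^2}{\Gamma(D/2)\,\Gamma(\Delta/2)^2}.
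\end{equation}

The marginal line also provides two checks of Section III. We give them in
outline; the derivation above does not depend on them.

\emph{Central charge.} To express $w$ through $v$ one needs the amplitude of
$\langle\phi^2\phi^2\rangle$ in the pure model. In momentum space this correlator
is
\[
2m\big[I-\tfrac12MxI^2+x^2\big(\tfrac14M^2I^3+\tfrac32MI_1+MI_2\big)\big].
\]
In the loop normalization where the bubble is $I=1/e$, the standard massless
integrals \cite{CT} are $I_1=(1+e+e^2+\dots)/(3e^3)$ and
$I_2=-(1+\frac92e+\dots)/(12e^2)$. We transform to position space, renormalize,
and return to the normalization (\ref{xy}). Equation (\ref{thw}) becomes
\[
\theta-1=-v\,\frac{\Delta}{d-2}\,\frac m{c_T}\,
\exp\big[-Mu+\big(\tfrac{23}8M-\tfrac12M^2\big)u^2+\dots\big].
\]
With the known $c_T=m(1-\frac5{12}Mu^2+\dots)$ \cite{Petkou}, this is
\[
\theta-1=-v\big[1-\tfrac12Mu+\big(\tfrac{85}{24}M-\tfrac14M^2\big)u^2+\dots\big].
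\]
Equation (\ref{za}) at $\emarg=(m-4)u+O(u^2)$ gives the same expression for every
$m$. This tests the sum (\ref{par}) and the $\ed uv$ term of $\zeta_a$.

\emph{Large $m$.} For $m\to\infty$ one has $\emarg=Mu^*=\ep$. Linearizing
(\ref{bu})--(\ref{za}) in $v$ gives, up to $O(\ep^3)$,
\begin{equation}\label{large}
\frac{\nu_p^{-1}-\nu_\perp^{-1}}{\theta-1}=10-13\ep+4\ep^2,\qquad
\frac{\eta_\perp-\eta_p}{\theta-1}=-\ep,\qquad {\cal R}=4-10\ep+8\ep^2 .
\end{equation}
In this limit the bubbles $\Pi(q)\propto q^{-\ep}$ can be summed, and the field
moves in a screened potential proportional to $V/\Pi$. Denote its strength by
$\hat v$. The one-loop self-energy gives $\zeta_a=8\hat v/D$ and
$\gamma_\phi=2\hat v(4/D-1)$. A small mass term $\tau$ multiplies the analytic
part of $\Pi(q)$ by $1+2(d-3)\tau/q^2$. This gives $\gamma_x=4(d-3)^2\hat v$ and,
with hyperscaling, $\nu_\perp^{-1}-\nu_p^{-1}=2\hat v[1+4(d-3)]$.

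The three ratios are then $(10-8\ep)(1-\ep/2)$, $-\ep$ and
$4(1-\ep)^2(1-\ep/2)$, in agreement with (\ref{large}). At $\ep=1$ they equal $1$,
$-1$ and $0$, which are the values implied by Ref.~\onlinecite{Goldman}.

\subsection{Three-dimensional systems}

Equation (\ref{ratio}) can be evaluated directly at $d=3$. The conformal bootstrap
\cite{Chester} gives $(\Delta,C,c_T/m)=(1.5114,\,0.831,\,0.944)$ for $m=2$ and
$(1.595,\,0.506,\,0.945)$ for $m=3$. Hence
\[
m=2:\quad\emarg=0.023,\quad{\cal R}=0.88;\qquad\qquad
m=3:\quad\emarg=0.19,\quad{\cal R}=0.53 .
\]
Since $\theta>1$ by (\ref{thw}), we have $\nu_\perp>2/D$ as soon as disorder
becomes relevant, in accordance with the bound of Chayes \emph{et al.}
\cite{CCFS}. In contrast, every entry of Table II of Ref.~\onlinecite{BFH} that
belongs to the random FP has $\nu_\perp<2/D$.

For $m=2$ the marginal dimension is so small that the two slopes can also be
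estimated separately, by setting $\ed=0$ in their coefficients. For point defects,
disorder shifts $\Delta$ by $wS_d$ \cite{KS}. The FP condition is then
$\ed-\emarg=wS_d(2-C^2/2)$, which gives
\[
\theta\approx1+0.24\,(\ed-0.023),\qquad 1/\nu_\perp\approx1.489-0.60\,(\ed-0.023).
\]
The slopes have relative corrections of order $\emarg$ and $\ed-\emarg$. The
corresponding slopes in Ref.~\onlinecite{BFH} are about $0.15$ and $0.35$.

Far from the marginal line our series cannot be summed term by term. For example,
at $m=3$ and $\ep=\ed=1$, Eq.~(\ref{theta}) reads $\theta=1+0.375-1.24+7.17$. We
have not carried out a Borel resummation, and we claim no numerical values of the
exponents for linear defects.

\section{Conclusions}

We have extended the RG description of magnets with parallel extended defects from
two loops to three. The static exponents are now available to third order in $\ep$
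and $\ed$ for $m>1$, and to three orders of the square-root expansion for $m=1$.
The new terms agree with an independent calculation based on the central charge
and with the large-$m$ limit.

The ratio $\ed/(\ep+\ed)$ in the earlier functions is a feature of minimal
subtraction. In the scheme used here it is absent, and at each order of the double
expansion the highest-loop terms of the $\beta$-functions are those of point
defects. The same method therefore applies to higher orders.

All results are perturbative in the disorder and do not include rare-region
effects. Accurate exponents at $d=3$, $\ed=1$ will require a resummation of
(\ref{bu})--(\ref{za}), for which Eq.~(\ref{ratio}) supplies an exact constraint.

\end{document}
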